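# Dense products and generalized coverings: two elementary proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brazas proved that a path-connected metrizable space has a generalized universal covering if and only if transfinite products are well defined in its fundamental groupoid. He also proved that well-defined transfinite products in the fundamental group do not suffice. We give short, self-contained proofs of both theorems. The first proof works for every subgroup of the fundamental group, which removes a normality hypothesis. The second uses a new, explicit metric space in which homotopy of paths can be decided in the plane.

## 1. Statements and previous work

Let $X$ be a path-connected space with basepoint $x_0$, and let $H\le\pi_1(X,x_0)$. We write $\simeq$ for homotopy of paths relative to endpoints, and $\gamma^-$ for the reverse of $\gamma$. A *gap* of a closed set $A$ with $\{0,1\}\subseteq A\subseteq[0,1]$ is a component of $[0,1]\setminus A$. The middle-thirds Cantor set is denoted by $C$.

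We use the definitions of [1].

* $X$ has **well-defined transfinite $\Pi_1$-products relative to $H$** if the following holds. Whenever two paths $\alpha,\beta$ starting at $x_0$ agree on a closed set $A\supseteq\{0,1\}$ and satisfy
$$[\alpha|_{[0,b]}\cdot(\beta|_{[a,b]})^-\cdot(\alpha|_{[0,a]})^-]\in H\quad\text{for every gap }(a,b)\text{ of }A,\tag{1}$$
we have $[\alpha\cdot\beta^-]\in H$. If $H$ is not mentioned, it is trivial. In that case the property says that paths which agree on $A$ and are homotopic on every gap are homotopic.

* Let $\mathbb H$ be the Hawaiian earring, with loops $c_1,c_2,\dots$ traversing its circles. $X$ has **well-defined transfinite $\pi_1$-products** if, for every $x\in X$, any two based maps $f,g:\mathbb H\to(X,x)$ with $fc_n\simeq gc_n$ for all $n$ induce the same homomorphism on $\pi_1$.

* A map $q:\widehat X\to X$ is a **generalized covering** if $\widehat X$ is nonempty, path connected and locally path connected, and $q$ satisfies the usual lifting criterion. That is, for path-connected, locally path-connected $Y$, every map $f:(Y,y)\to(X,q(\hat x))$ with $f_\#\pi_1(Y,y)\le q_\#\pi_1(\widehat X,\hat x)$ has a unique lift $(Y,y)\to(\widehat X,\hat x)$. The covering is **universal** if $\widehat X$ is simply connected [6].

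Let $p:\widetilde X_H\to X$ be the classical endpoint projection, recalled in Section 2.

**Theorem A.** *Let $X$ be path connected and metrizable, and let $H$ be any subgroup of $\pi_1(X,x_0)$. The following are equivalent.*

*(a) There is a generalized covering $q:(\widehat X,\hat x_0)\to(X,x_0)$ with $q_\#\pi_1(\widehat X,\hat x_0)=H$.*

*(b) The map $p:\widetilde X_H\to X$ has unique path lifting.*

*(c) $X$ has well-defined transfinite $\Pi_1$-products relative to $H$.*

*The implication (b)$\Rightarrow$(c) does not need metrizability. In particular, a path-connected metrizable space has a generalized universal covering if and only if it has well-defined transfinite $\Pi_1$-products.*

**Theorem B.** *There is a path-connected, locally path-connected metric space that has well-defined transfinite $\pi_1$-products but does not have well-defined transfinite $\Pi_1$-products.*

### Previous work

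The equivalence (a)$\Leftrightarrow$(b) is standard ([6] and [2, Theorem 5.11]). We prove it in the appendix for completeness. Brazas and Fischer [3] proved (b)$\Rightarrow$(c). They also proved the converse when $H$ is normal and the set of points where $X$ is not semilocally simply connected is totally path disconnected. Brazas proved Theorem A for all normal $H$, and he proved Theorem B [1, Theorems 1.1, 1.2 and 6.10]. His example refines one of Virk and Zastrow [7]. I know of no other proofs of these two results.

The proof of Theorem A in [1] translates (b) and (c) into closure conditions attached to two test spaces, using [3, Theorem 4.13 and Propositions 7.5 and 7.6]. It compares these conditions using the shape injectivity of one-dimensional spaces [5] and a conjugation argument that requires $H$ to be normal.

The proof of Theorem B in [1] attaches 2-cells to a test space to kill a subgroup defined by scattered linear orders. It needs a transfer lemma for cell attachments, an induction on words in free groups, a result from [3] on subgroups containing the commutator subgroup, and a final change of topology to obtain a metric space.

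### What is new

None of those tools is used here.

* **Theorem A** reduces to one interpolation lemma, proved by cancelling backtracks. We keep two ideas from the proof of [1, Theorem 6.9]: the Cantor function and the zigzag in formula (3) below. The new step is to identify the homotopy class of the resulting path directly on *every* interval in the construction of $C$. This also makes normality unnecessary. Example 6.7 of [1] claims that normality cannot be dropped, and Section 4 locates the error in that example.

* **Theorem B** is proved with a different space, given by one formula as a subset of a normed vector space. We keep from [1] the idea of killing the loops around small families of Cantor gaps. Beyond the definition of path homotopy, the only algebraic topology needed is the winding number.

## 2. Proof of Theorem A

Let $E=\widetilde X_H$ be the set of classes $H[\alpha]$ of paths starting at $x_0$. Here $H[\alpha]=H[\beta]$ means that $\alpha(1)=\beta(1)$ and $[\alpha\cdot\beta^-]\in H$. Put $p(H[\alpha])=\alpha(1)$, and let $e_0$ be the class of the constant path.

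For $e=H[\alpha]$ and a path $\gamma$ starting at $p(e)$, put $e\cdot\gamma=H[\alpha\cdot\gamma]$. This depends only on $e$ and the homotopy class of $\gamma$. The basic open neighbourhoods of $e$ are
$$B(e,U)=\{e\cdot\gamma:\ \gamma\text{ is a path in }U\text{ starting at }p(e)\},$$
where $U$ is an open neighbourhood of $p(e)$. Any two points of $E$ differ by a path in $X$, and any two points of $B(e,U)$ differ by a path in $U$.

Each path $\gamma$ starting at $p(e)$ has a continuous *standard lift* $t\mapsto e\cdot\gamma|_{[0,t]}$, which we denote by $\tilde\gamma$ when $e=e_0$. Thus (b) says that every path in $E$ is a standard lift. Condition (1) reads
$$\tilde\alpha(b)=\tilde\alpha(a)\cdot\beta|_{[a,b]}\quad\text{for every gap }(a,b)\text{ of }A,\tag{2}$$
and the conclusion required in (c) is $\tilde\alpha(1)=\tilde\beta(1)$.

A *block of level $n$* is one of the $2^n$ closed intervals of length $3^{-n}$ in the construction of $C$. The left and right thirds of a block $J$ are blocks, denoted by $J_0$ and $J_1$. The endpoints of blocks are $0$, $1$ and the endpoints of the gaps of $C$.

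**Lemma 1 (interpolation).** *Let $(X,d)$ be a metric space and let $\lambda$ be a path in $E$ starting at $e_0$. There is a path $\alpha$ in $X$ such that $\alpha=p\lambda$ on $C$ and $\tilde\alpha=\lambda$ at all endpoints of blocks.*

*Proof.* For each block $J=[s,t]$, choose a path $\ell_J$ in $X$ with
$$\lambda(s)\cdot\ell_J=\lambda(t)$$
whose diameter is within $t-s$ of the infimum over all such paths.

These diameters tend to $0$ uniformly as the level increases. Indeed, let $\varepsilon>0$. By the Lebesgue number lemma, $\lambda$ maps every sufficiently short block into some $B(e,U)$ with $\operatorname{diam}U<\varepsilon$. For such a block the infimum is less than $\varepsilon$.

Let $K_J$ be the union of $p\lambda(J)$ and the images of $\ell_J,\ell_{J_0},\ell_{J_1}$. Each of these images meets $p\lambda(J)$, and $p\lambda$ is uniformly continuous. Hence
$$\varepsilon_n:=\sup\{\operatorname{diam}K_J:\ J\text{ has level at least }n\}\longrightarrow0 .$$

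Define a function $\alpha:[0,1]\to X$ by setting $\alpha=p\lambda$ on $C$ and
$$\alpha=\ell_{J_0}^-\cdot\ell_J\cdot\ell_{J_1}^-\quad\text{on the closed middle third of each block }J.\tag{3}$$
The two prescriptions agree at the endpoints of the middle third.

Let $\alpha_n$ equal $\ell_J$ on each block $J$ of level $n$, and equal $\alpha$ elsewhere. It is a finite concatenation of paths, so it is continuous. Passing from $\alpha_n$ to $\alpha_{n+1}$ replaces $\ell_J$, on each block $J$ of level $n$, by
$$\ell_{J_0}\cdot\ell_{J_0}^-\cdot\ell_J\cdot\ell_{J_1}^-\cdot\ell_{J_1}.$$
This only inserts two backtracks. So there is a homotopy $h_n$ from $\alpha_n$ to $\alpha_{n+1}$ that maps $J\times[0,1]$ into $K_J$ for each such $J$ and is stationary outside the interiors of these blocks.

If $t$ lies in a block of level $n$, then it lies in $C$ or in the middle third of a block of level at least $n$. So both $h_n(t,u)$ and $\alpha(t)$ are within $\varepsilon_n$ of $p\lambda(t)$. For all other $t$ they are equal. Therefore
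$$d(h_n(t,u),\alpha(t))\le2\varepsilon_n\quad\text{for all }t,u.\tag{4}$$
In particular, $\alpha_n\to\alpha$ uniformly, so $\alpha$ is continuous.

Run $h_n,h_{n+1},\dots$ during the time intervals $[0,\frac12],[\frac12,\frac34],\dots$, and use $\alpha$ at time $1$. By (4), this is a continuous homotopy from $\alpha_n$ to $\alpha$. It is stationary at the endpoints of the blocks of level $n$. Thus
$$\alpha|_J\simeq\ell_J\quad\text{for every block }J.$$

For a block $J=[s,t]$ we now have both $\tilde\alpha(t)=\tilde\alpha(s)\cdot\ell_J$ and $\lambda(t)=\lambda(s)\cdot\ell_J$. So if $\tilde\alpha$ and $\lambda$ agree at either endpoint of a block, they agree at the other. They agree at $0$, and each of $J_0,J_1$ shares an endpoint with $J$. Induction on the level finishes the proof. ∎

Limits of repeated insertions of backtracks are studied in greater depth in [4, Section 4].

**Proof of (c)$\Rightarrow$(b).** Let $\lambda$ be a path in $E$ starting at $e_0$, and let $\kappa:[0,1]\to[0,1]$ be the Cantor function. Apply Lemma 1 to $\lambda\kappa$ to obtain $\alpha$, and put $\beta=p\lambda\kappa$. Then $\alpha=\beta$ on $C$. On a gap $(a,b)$ of $C$, the path $\beta$ is constant and
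$$\tilde\alpha(a)=\lambda\kappa(a)=\lambda\kappa(b)=\tilde\alpha(b).$$
So (2) holds. Since $\beta\simeq p\lambda$, condition (c) gives
$$\lambda(1)=\tilde\alpha(1)=\tilde\beta(1)=e_0\cdot p\lambda .$$

If $\lambda$ starts elsewhere, precede it by a standard lift from $e_0$ to $\lambda(0)$. This gives $\lambda(1)=\lambda(0)\cdot p\lambda$ for every path $\lambda$ in $E$. Applying this to initial segments shows that every path in $E$ is a standard lift. ∎

**Proof of (b)$\Rightarrow$(c).** Suppose that $\alpha$ and $\beta$ agree on $A$ and satisfy (2). Define $\lambda=\tilde\alpha$ on $A$, and $\lambda(t)=\tilde\alpha(a)\cdot\beta|_{[a,t]}$ on the closure of each gap $(a,b)$. By (2) this is consistent, and $p\lambda=\beta$.

On each gap $\lambda$ is a standard lift, so it is continuous there. Let $s\in A$, and let $U$ be an open neighbourhood of $\alpha(s)=\beta(s)$. Given $t$, let $c$ be the point of $A$ between $s$ and $t$, inclusive, that is nearest to $t$. Then $\lambda(t)=\lambda(s)\cdot\gamma$, where $\gamma$ follows $\alpha$ from time $s$ to time $c$ and then $\beta$ from time $c$ to time $t$. For $t$ close to $s$, the path $\gamma$ lies in $U$, so $\lambda(t)\in B(\lambda(s),U)$.

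Thus $\lambda$ is a continuous lift of $\beta$ starting at $e_0$. By (b), $\tilde\beta(1)=\lambda(1)=\tilde\alpha(1)$. ∎

## 3. Proof of Theorem B

Let $P\subset[0,1]\subset\mathbb C$ be the set of midpoints of the gaps of $C$. It is countable, but its closure contains $C$ and so is uncountable.

Let $\mathcal S$ be the family of subsets of $P$ that have countable closure. Let $V$ be the convex set of finitely supported functions $v:\mathcal S\to[0,\infty)$, with the metric of the supremum norm. Our space is
$$Z=\{(z,v)\in\mathbb C\times V:\ z\notin P,\ \text{ or }\ v(S)\ge1\text{ for some }S\in\mathcal S\text{ containing }z\}.$$
Informally, the plane is punctured at $P$, and moving distance $1$ in the direction labelled $S$ fills in the punctures belonging to $S$.

**$Z$ is path connected and locally path connected.** Let $D\subseteq\mathbb C$ and $W\subseteq V$ be nonempty, open and convex. It suffices to show that $Z\cap(D\times W)$ is path connected.

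Fix $z_0\in D\setminus P$. The convex set $\{z_0\}\times W$ lies in $Z$. Let $(z,v)\in Z\cap(D\times W)$ with $z\ne z_0$. There are uncountably many arcs in $D$ from $z$ to $z_0$ with pairwise disjoint interiors, so the interior of one of them misses $P$. Keeping $v$ fixed, this arc joins $(z,v)$ to $(z_0,v)$ within $Z\cap(D\times W)$.

Call a map into $\mathbb C$ *thin* if its image meets $P$ in a set with countable closure. For a map $f$ into $Z$, write $f=(f',f'')$ for its components in $\mathbb C$ and $V$.

**Lemma 2.** *Let $\alpha,\beta$ be paths in $Z$ with the same endpoints. Then $\alpha\simeq\beta$ in $Z$ if and only if there is a thin path homotopy from $\alpha'$ to $\beta'$ in $\mathbb C$.*

*Proof.* Let $h$ be a path homotopy from $\alpha$ to $\beta$ in $Z$. By compactness, the image of $h''$ is covered by finitely many open balls of radius $1$, with centres $v_1,\dots,v_k\in V$. Suppose that $(z,v)$ is in the image of $h$ and $z\in P$. Then $z\in S$ for some $S$ with $v(S)\ge1$, and so $v_i(S)>0$ for some $i$. Only finitely many $S$ have this last property, and their union has countable closure. Hence $h'$ is thin.

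Conversely, let $h$ be a thin path homotopy from $\alpha'$ to $\beta'$. Put $S=P\cap\operatorname{im}h\in\mathcal S$, and let $\delta\in V$ take the value $1$ at $S$ and $0$ elsewhere. The maps
$$T_u(z,v)=(z,v+u\delta),\qquad 0\le u\le1,$$
send $Z$ into $Z$ and form a homotopy from the identity to $T_1$. If $\sigma$ and $\tau$ are the tracks of the two endpoints under this homotopy, then $\alpha\simeq\sigma\cdot T_1\alpha\cdot\tau^-$ and $\beta\simeq\sigma\cdot T_1\beta\cdot\tau^-$. Finally,
$$(t,u)\longmapsto\bigl(h(t,u),\ (1-u)\alpha''(t)+u\beta''(t)+\delta\bigr)$$
is a path homotopy in $Z$ from $T_1\alpha$ to $T_1\beta$. ∎

**Transfinite $\Pi_1$-products are not well defined in $Z$.** Take the basepoint $(0,0)$ and put
$$\alpha(t)=(t+i\operatorname{dist}(t,C),\,0),\qquad\beta(t)=(t-i\operatorname{dist}(t,C),\,0).$$
The first components avoid $P$, so these are paths in $Z$. They agree on $C$.

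Over a gap $(a,b)$, the paths $\alpha'$ and $\beta'$ bound a square containing exactly one point of $P$, its centre. The straight-line homotopy across this square is thin, so $\alpha|_{[a,b]}\simeq\beta|_{[a,b]}$ by Lemma 2.

The loop $\beta'\cdot(\alpha')^-$, however, winds once around every point of $P$. The image of any path homotopy from $\alpha'$ to $\beta'$ therefore contains $P$, so no such homotopy is thin. By Lemma 2, $\alpha\not\simeq\beta$.

**Transfinite $\pi_1$-products are well defined in $Z$.** Let $f,g:\mathbb H\to Z$ be maps based at $(z,v)$, with $fc_n\simeq gc_n$ for all $n$. Lemma 2 gives thin path homotopies $h_n$ from $f'c_n$ to $g'c_n$.

Both sequences of loops converge uniformly to $z$. Choose closed discs $D_n$ centred at $z$, with radii tending to $0$, such that $D_n$ contains $f'c_n$ and $g'c_n$. Since $P$ is countable, we can also arrange that $\partial D_n$ misses $P$.

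Replace $h_n$ by its composite with the radial retraction $\mathbb C\to D_n$. Every value that changes lands in $\partial D_n$, and hence outside $P$. So $h_n$ is still a thin path homotopy between the same loops, and now its image lies in $D_n$.

Since the discs shrink to $z$, the $h_n$ combine into a continuous based homotopy $h:\mathbb H\times[0,1]\to\mathbb C$ from $f'$ to $g'$. For the same reason, the sets $S_n=P\cap\operatorname{im}h_n\subseteq D_n$ satisfy
$$\overline{\textstyle\bigcup_nS_n}\ \subseteq\ \{z\}\cup\textstyle\bigcup_n\overline{S_n}.$$
The right side is countable, so $h$ is thin.

For any based loop $\omega$ in $\mathbb H$, the map $(t,u)\mapsto h(\omega(t),u)$ is therefore a thin path homotopy from $f'\omega$ to $g'\omega$. By Lemma 2, $f\omega\simeq g\omega$. Hence $f_\#=g_\#$, and Theorem B is proved. ∎

## 4. Remark on non-normal subgroups

Theorem A contradicts Example 6.7 and Corollary 6.8 of [1], so we explain the discrepancy. It does not affect the main theorems of [1].

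The example takes place in the dyadic arc space $\mathbb D$. This is the union of the base arc $B=[0,1]\times\{0\}$ and an upper semicircle over each dyadic interval. The subgroup $Nd(\mathbb D,B)$ consists of the identity and the classes of loops $\gamma$ for which $\gamma^{-1}(B)$ is nowhere dense. Let $d_\infty$ be the class of the loop that goes along the largest semicircle and returns along $B$.

The example rests on the claim that $d_\infty\notin Nd(\mathbb D,B)$. This is deduced from the assertion, made after Definition 6.4 of [1], that passing to a reduced representative preserves nowhere density of the preimage of $B$.

That assertion is false. Start with the path $t\mapsto(\kappa(t),0)$, which on each gap of $C$ is constant at a dyadic point. Replace each constant piece by a trip partway up a semicircle and back, with the diameters of the trips tending to $0$. The new path lies in $B$ exactly at the times in $C$. Contracting all the trips simultaneously shows that it is homotopic to the base arc. Hence $d_\infty\in Nd(\mathbb D,B)$.

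Defining $Nd$ through reduced representatives does not rescue the example. The proof of the closure property in [1, Theorem 6.6] then fails for paths that are constant on a gap with value in $B$. Our proof of (c)$\Rightarrow$(b) uses precisely paths that are constant on gaps.

## Appendix: the standard equivalence (a)$\Leftrightarrow$(b)

**(b)$\Rightarrow$(a).** Standard lifts show that $E$ and all the sets $B(e,U)$ are path connected. By (b), every loop in $E$ is a standard lift, so
$$p_\#\pi_1(E,e)=\{[\gamma]:e\cdot\gamma=e\}.$$
For $e=e_0$ this group is $H$.

Let $f:(Y,y)\to(X,p(e))$ be as in the lifting criterion. Put $\hat f(y')=e\cdot f\gamma$, where $\gamma$ is any path from $y$ to $y'$. The displayed equality shows that $\hat f$ is well defined. It is continuous, because it maps any path-connected neighbourhood of $y'$ contained in $f^{-1}(U)$ into $B(\hat f(y'),U)$. It is the only based lift, by (b). So $p$ is a generalized covering.

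**(a)$\Rightarrow$(b).** For a path $\alpha$ starting at $x_0$, let $\hat\alpha$ be its lift starting at $\hat x_0$. The lifting criterion for intervals and circles shows that $\hat\alpha(1)=\hat\beta(1)$ if and only if $H[\alpha]=H[\beta]$. So $\phi(H[\alpha])=\hat\alpha(1)$ defines an injection $\phi:E\to\widehat X$ with $q\phi=p$. It suffices to show that $\phi$ is continuous, since $p$ then inherits unique path lifting from $q$.

Suppose $\phi$ is discontinuous at $e$. Then there are a neighbourhood $N$ of $\phi(e)$ and paths $\gamma_n$ starting at $p(e)$, lying in the ball of radius $1/n$ about $p(e)$, such that $\phi(e\cdot\gamma_n)\notin N$.

Let $F\subset\mathbb R^2$ be the union of the segments from the origin to the points $(1/n,1/n^2)$. It is contractible and locally path connected, and the $\gamma_n$ define a continuous map $F\to X$. Lift this map so that the origin goes to $\phi(e)$. The tips of the segments converge to the origin, but their images $\phi(e\cdot\gamma_n)$ stay outside $N$. This contradicts the continuity of the lift.

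Finally, $q_\#$ is injective for every generalized covering $q$, because maps of the disc lift and lifts of their boundary loops are unique. So the coverings in (a) with $H=1$ are exactly the universal ones. ∎
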